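# Soft modes in continuous models of amorphous plasticity: from the softest site to strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plastic rearrangements in disordered solids are announced by soft modes. In a two-dimensional continuous model with Weibull-distributed softening, Cao, Nicolas, Trimcev and Rosso observed numerically that the softest mode is peaked at the softest site for every Weibull exponent κ, with a halo that turns fracture-like as κ grows. Here the many-impurity problem is solved rigorously in the limit of large systems, for any ratio μ₃/μ₂ ≥ 1 of the shear moduli. The mode localises on a single spot, whose profile solves a deterministic variational problem. The probability that it peaks at the softest site tends to one for κ < 1, to an explicit intermediate value for κ = 1, and to zero for κ > 1. In the last case the spot is collective. It consists of strings of length of order $\sqrt{\kappa\mu_3/\mu_2}$ lying along the easy shear directions. The far halo is governed by the bare moduli, so the anisotropy that disorder induces in it is a finite-size effect.

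## 1 Introduction

Pull on a chain and it snaps at its weakest link. Pull on a sheet of stamps and it gives way along a row of perforations, none of which would matter on its own. One may ask which picture describes the first instability of a sheared glass. This instability is preceded by a localised soft mode [1,2], surrounded by the quadrupolar field of an Eshelby inclusion [3]. Elasto-plastic models side with the chain, and let the least stable block yield first [4].

Continuous models, in which a disordered potential is added to the elastic free energy [5], give access to the soft modes themselves. Cao, Nicolas, Trimcev and Rosso [6] solved such a model for a single impurity and found the radial displacement

$$u_r\propto\frac1r\,\frac{\cos2\theta}{1+\delta\cos4\theta},\qquad \delta=\frac{\mu_3-\mu_2}{\mu_3+\mu_2},\tag{1}$$

which is quadrupolar for δ = 0 and fracture-like for δ → 1. They treated the fully disordered medium numerically, for μ₂ = μ₃ and Weibull exponents κ = 1, 2, 5. They concluded that the mode is always peaked at the softest point, with none of the collective pinning known for elastic interfaces [7], and they fitted its halo by eq. (1) with an adjustable δ. Since then, rare soft regions have been proposed as the seeds of brittle failure, on the basis of scaling arguments and of simulations with inserted defects [8,9]. To our knowledge, the many-impurity problem of Ref. [6] has remained unsolved.

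The natural tool is the optimal fluctuation method [10], which has rigorous versions in random matrix theory. Sen and Virág [11] expressed the top eigenvalue of a random Toeplitz matrix through a 2 → 4 operator norm. Closest to our setting, Ganguly, Hiesmayr and Nam [12] and Lee and Nam [13] studied sparse graphs with Weibull weights and found a transition as the exponent varies. Lee and Nam also obtained a variational formula, and confined the top eigenvector to $N^\epsilon$ of the $N$ vertices. For the nearest-neighbour parabolic Anderson model with Weibull potential, localisation on one site is known [14]. These results do not cover the elastic propagator, which changes sign, is not summable, and has whole lines of soft wavevectors [15].

In this paper we determine the instability threshold and the soft mode of a large sample, and prove that the mode occupies a single spot (Section 4). The weakest-link picture is exact for κ < 1 and fails with finite probability at κ = 1. For κ > 1 it fails altogether: the spot lies far from the softest site, and is made of diagonal strings with a length of order

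$$\xi=\sqrt{\kappa\,\mu_3/\mu_2}\tag{2}$$

(Section 3). Collective pinning therefore exists in this model, and its length grows as the disorder narrows or the medium becomes anisotropic. The longer proofs are given in the Appendices.

## 2 Field-based model

### 2.1 Strain variables and marginal stability

Following Ref. [6], we consider an incompressible solid on a periodic grid of $N=L^2$ sites, with wavevectors $q\in(-\pi,\pi]^2$. The average over wavevectors is written $\int_q$, and $\|\cdot\|_t$ is the $\ell^t$ norm, with $t=2$ by default.

The two shear strains obey the St Venant constraint $2q_1q_2\hat e_3=(q_2^2-q_1^2)\hat e_2$. Writing $\psi=e_2$, we have

$$\|e_3\|^2=\int_qT|\hat\psi|^2,\qquad T(q)=\frac{(q_1^2-q_2^2)^2}{4q_1^2q_2^2}.\tag{3}$$

At fixed macroscopic strain, $\hat\psi$ vanishes when $q_1q_2=0$, and we set $T=\infty$ there. (The corresponding components of $e_3$ decouple from the disorder and are dropped.) With $\alpha=\mu_3/\mu_2\ge1$, the elastic energy is $\mu_2\mathcal E$, where

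$$\mathcal E(\psi)=\|\psi\|^2+\alpha\|e_3\|^2=\langle\psi,K^{-1}\psi\rangle,\qquad \hat K=\frac1{1+\alpha T}.\tag{4}$$

The kernel $K_r$ is the single-impurity propagator of Ref. [6], whose displacement field is eq. (1). We write $K$ on the infinite lattice and $K^L$ on the periodic grid.

Plastic softening adds a term $-A\sum_rD_r\psi_r^2$ to the energy. As in Ref. [6], the $D_r$ are independent, with $\mathbb P(D_r>x)=e^{-x^\kappa}$. The solid becomes marginally stable when the amplitude $A$ reaches $\mu_2/\lambda_L$, where

$$\lambda_L=\max_\psi\frac{\sum_rD_r\psi_r^2}{\mathcal E(\psi)}=\big\|D^{1/2}K^LD^{1/2}\big\|.\tag{5}$$

The maximiser is the *soft mode*. For α = 1 it is the lowest eigenmode of the dynamical matrix at every $A>0$, which is the mode computed in Ref. [6]. The share of site $r$ in the softening energy is

$$w_r=\frac{D_r\psi_r^2}{\sum_xD_x\psi_x^2}=v_r^2,\tag{6}$$

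where $v$ is the normalised top eigenvector of the matrix in eq. (5). We call $w_r$ the *weight* of $r$. The *peak* is the site $r_0$ of largest weight, and the *softest site* is that of largest $D_r$.

### 2.2 A constraint on sharp peaks

Compatibility limits how much strain one site can carry:

$$\|\psi\|_\infty^2\le\pi\,\|\psi\|\,\|e_3\|+\frac4L\|\psi\|^2.\tag{7}$$

The last term is absent on the infinite lattice. To prove eq. (7), we apply the Cauchy–Schwarz inequality in Fourier space,

$$\psi_r^2\le\big(\|\psi\|^2+t^2\|e_3\|^2\big)\int_q(1+t^2T)^{-1}.$$

The integral is at most $\pi/(2t)+2/L$ (Appendix A), and we take $t=\|\psi\|/\|e_3\|$. Equation (7) has the form of Agmon's inequality on a *line*, with $e_3$ in the role of the derivative. This is the origin of the strings.

A first consequence holds in every sample. A plane wave with $q_1=q_2$ shows that $\lambda_L\ge\overline D$, the spatial mean of $D$. The soft mode thus obeys $\overline D\,\mathcal E(\psi)\le D_{\max}\|\psi\|^2$, and eq. (7) gives

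$$\frac{\max_r\psi_r^2}{\sum_r\psi_r^2}\le\pi\sqrt{\frac{\mu_2}{\mu_3}\left(\frac{D_{\max}}{\overline D}-1\right)}+\frac4L.\tag{8}$$

So no single site can dominate the mode if the disorder is narrow enough, whatever its law or correlations.

## 3 The critical nucleus

### 3.1 Variational problem

A softening pattern $D_r\ge V_r$ has probability $\exp(-\sum_rV_r^\kappa)$. We therefore look for the cheapest pattern that destabilises the infinite lattice. Setting $\Lambda(V)=\|V^{1/2}KV^{1/2}\|=\sup_\psi\sum_rV_r\psi_r^2/\mathcal E(\psi)$, we define

$$n_\star=\inf\Big\{\sum_rV_r^\kappa:\ V\ge0,\ \Lambda(V)\ge1\Big\},\qquad C=n_\star^{-1/\kappa}.\tag{9}$$

By homogeneity, $C$ is the supremum of $\Lambda(V)$ subject to $\sum V_r^\kappa\le1$.

*Case κ ≤ 1.* Let $\gamma=\max_{r\ne0}|K_r|/K_0$. Since $\hat K$ is non-constant and positive almost everywhere, $0<\gamma<1$. Bounding the operator norm by the Hilbert–Schmidt norm gives

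$$\Lambda(V)^2\le K_0^2\Big[\gamma^2\Big(\sum V_r\Big)^2+(1-\gamma^2)\sum V_r^2\Big].\tag{10}$$

Here $\sum V_r^\kappa\le1$ implies $\sum V_r\le1$. Hence $C=K_0$, and only a single impurity attains it. We call its strain field $\psi=K$ the *nucleus*, and all its weight is on one site.

*Case κ > 1.* Optimising over $V$ with Hölder's inequality gives

$$C=\sup_\psi\frac{\|\psi\|_p^2}{\mathcal E(\psi)},\qquad p=\frac{2\kappa}{\kappa-1}.\tag{11}$$

Maximisers exist (Appendix B). A *nucleus* is now any maximiser normalised by $\mathcal E(\psi)=\|\psi\|_p^p$. The Euler–Lagrange equation and this normalisation yield

$$\psi=K\big(|\psi|^{p-2}\psi\big),\qquad V=|\psi|^{p-2},\qquad\mathcal E(\psi)=n_\star,\qquad w_r=|\psi_r|^p/n_\star.\tag{12}$$

A strain field supported on one site has infinite energy, because $\int_qT=\infty$. Every nucleus therefore involves several softened sites. The transition is nonetheless very gentle. Appendix B shows that, at fixed α,

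$$\ln\big(1-\max_rw_r\big)\sim-\frac{2\ln(1/\gamma)}{\kappa-1}\qquad(\kappa\to1^+).\tag{13}$$

### 3.2 Size of the nucleus

For all κ > 1 and α ≥ 1, the cost of the nucleus is set by the length in eq. (2):

$$\frac2\pi\,\xi\le n_\star\le28\,\xi.\tag{14}$$

*Lower bound.* Take a nucleus, and write $M=\|\psi\|_\infty$, $\alpha\|e_3\|^2=\beta n_\star$ and $\|\psi\|^2=(1-\beta)n_\star$. Since $p-2=2/(\kappa-1)$, the inequality $\|\psi\|_p^p\le M^{p-2}\|\psi\|^2$ and eq. (7) give

$$(1-\beta)^{1-\kappa}\le M^2\le\pi n_\star\sqrt{\beta(1-\beta)/\alpha}.\tag{15}$$

It follows that

$$\frac{\xi}{\pi n_\star}\le\sqrt{\kappa\beta}\,(1-\beta)^{\kappa-1/2}.\tag{16}$$

The right-hand side is largest at $\beta=1/(2\kappa)$, where it is at most 1/2.

*Upper bound.* We soften two adjacent diagonal segments and shear them in opposite senses. Let $\varphi_j=\sin(\pi j/m)$ for $0<j<m$, and zero otherwise. Let $f_{(j,j)}=\varphi_j$ and $f_{(j+1,j)}=-\varphi_j$, and let $V$ be the indicator of these $2(m-1)$ sites.

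With $s_+=q_1+q_2$ reduced to $(-\pi,\pi]$, we have $|\hat f|\le|q|\,|\hat\varphi(s_+)|$. Moreover $1-\hat K\le2\alpha s_+^2/q^2$, by eq. (A1). Using $|s|\le\frac\pi2|e^{is}-1|$, we obtain

$$\langle f,(1-K)f\rangle\le\frac{\pi^2\alpha}2\sum_j(\varphi_{j+1}-\varphi_j)^2\le\frac{\pi^4\alpha}{4m^2}\|f\|^2.$$

For $m=\lceil\pi^2\xi/\sqrt2\rceil$ this gives $\Lambda(V)\ge1-1/(2\kappa)$, so $\Lambda(V)^{-\kappa}\le2$. Thus $n_\star\le4(m-1)\le28\xi$. ∎

### 3.3 Shape of the nucleus

Every nucleus has a geometry like that of this trial state. The following statements hold for all κ > 1 and α ≥ 1, and are proved in Appendix C. The symbol ≍ means equality up to universal constant factors.

(i) The strain is shared among a number of sites of order ξ:

$$\frac{\max_r\psi_r^2}{\sum_r\psi_r^2}\asymp\frac{\|e_3\|}{\|e_2\|}\asymp\frac1\xi.\tag{17}$$

For κ ≥ 2 one also has $\max_rw_r\asymp1/\xi$.

(ii) These sites line up. For any η > 0, a weight at least 1 − η is carried by at most $J$ segments parallel to $(1,\pm1)$, each one site wide and at most ξ sites long. The number $J$ depends only on η.

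As ξ grows, the nucleus thus lengthens without thickening.

### 3.4 Halo

The far field can be found even though eq. (12) is non-linear. Let $f=|\psi|^{p-2}\psi$. If $\psi\in\ell^t$, then $f\in\ell^{t/(p-1)}$. As long as this exponent exceeds one, $\psi=Kf$ belongs to the same space (Appendix A). Starting from $t=2$, we reach $f\in\ell^1$ in finitely many steps. Hence $\hat f$ is continuous, and

$$\hat\psi(q)=\big[Q+o(1)\big]\hat K(q)\quad(q\to0),\qquad Q=\sum_rf_r.\tag{18}$$

At large scales the nucleus acts as a point impurity of strength $Q$. Its coarse-grained halo is eq. (1), with δ given by the *bare* moduli. For κ ≤ 1 this is immediate, with $Q=1$, and $Q\ne0$ also holds for κ close to 1 (Appendix B). For larger κ we do not exclude $Q=0$, in which case the leading halo is absent.

## 4 Soft mode of a disordered medium with many impurities

We now return to the random sample. Limits are taken in probability as $L\to\infty$, at fixed κ and α.

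### 4.1 Threshold and localisation

For every κ > 0, the instability threshold obeys

$$\lambda_L=\big[1+o(1)\big]\left(\frac{\ln N}{n_\star}\right)^{1/\kappa}.\tag{19}$$

Furthermore, the soft mode converges to *one* nucleus. Centre the sample at the peak $r_0$ and extend all fields by zero. There is then a nucleus $\psi^\star$, possibly sample-dependent and with weights $w^\star$, such that the suitably normalised mode satisfies

$$\|\psi-\psi^\star\|_2\to0,\qquad\|w-w^\star\|_1\to0.\tag{20}$$

All the properties of Section 3 therefore describe the limiting soft mode.

The proof has two parts. Appendix D replaces the long-ranged propagator by a finite-ranged upper bound, which splits the anomalously soft sites into non-interacting clusters. This gives eq. (19). It leaves open the possibility that the $1/r^2$ interaction spreads the mode over several distant, nearly optimal clusters. Appendix E excludes such resonances and completes the proof of eq. (20).

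### 4.2 Position of the soft spot

The probability that the peak is the softest site has the limit

$$\lim_{L\to\infty}\mathbb P\big(D_{r_0}=D_{\max}\big)=\begin{cases}1,&\kappa<1,\\ P_1,&\kappa=1,\\ 0,&\kappa>1.\end{cases}\tag{21}$$

The marginal value lies strictly between 0 and 1 and is given by

$$P_1=\mathbb E_Y\left[\frac1{\mathbb E_{Y'}\,e^{\max(Y'-Y,\,0)}}\right],\qquad Y=\sum_{r\ne0}\frac{K_r^2}{K_0^2}D_r,\tag{22}$$

where $Y'$ is an independent copy of $Y$ (Appendix F). At κ = 1 the mode is still that of one impurity, but soft neighbours can promote a runner-up.

For κ > 1 the softest site is at a distance $L^{1-o(1)}$ from the peak, and

$$\#\{r:D_r>D_{r_0}\}=N^{1-w_{r_0}+o(1)},\tag{23}$$

with $w_{r_0}$ bounded away from one (Appendix E). A growing number of sites are thus softer than the peak, and play no part in the instability.

## 5 Discussion

The single-impurity picture of Ref. [6] is exact in large samples if and only if κ ≤ 1. For narrower disorder it is cheaper to soften a row of sites moderately than one site strongly, and the length ξ of the row plays the role of a collective pinning length.

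These results do not conflict with the data of Ref. [6]. For κ ≤ 5 and α = 1 one has ξ < 2.3, so the strings would be hard to resolve. Moreover, the fracture-like halo was attributed there to the mean softening of the medium. By eq. (19), at threshold this softening is

$$\frac{A\overline D}{\mu_2}\simeq\Gamma(1+1/\kappa)\left(\frac{n_\star}{\ln N}\right)^{1/\kappa}.$$

It vanishes as $L\to\infty$, in agreement with eq. (18), but very slowly: $(\ln N)^{1/\kappa}\approx1.6$ for $L=256$ and κ = 5. Such samples are far from the limit studied here. Equation (8), which holds at every size, offers a more accessible test.

Three limitations should be kept in mind. Apart from eq. (8), the results on random samples assume independent $D_r$, whereas shear builds up correlations. The width of the strings is set by the mesh. Finally, the constants in eq. (14) are crude, and we have not shown that the nucleus is unique up to symmetries.

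String-like vibrational defects have been reported in model glasses [16], and their relation to quadrupolar ones is debated [17]. The present model is too coarse to settle that question. It does show that strings can arise from elastic compatibility and uncorrelated disorder alone, and it suggests measuring the length of soft spots as a function of the mechanical homogeneity of the glass.

## Appendix A: Properties of the propagator

Below, $c$ denotes positive constants that may change from line to line and never depend on $L$.

*Soft directions.* Let $s_\pm=q_1\pm q_2$, reduced to $(-\pi,\pi]$. On the infinite lattice these are independent and uniform under $\int_q$. Put $\sigma=\min|s_\pm|=\big||q_1|-|q_2|\big|$. From $\sqrt T=\frac\sigma2(|q_1|^{-1}+|q_2|^{-1})$ and $1-\hat K\le\alpha T/(1+T)$, we get

$$T\ge\sigma^2/\pi^2,\qquad1-\hat K\le2\alpha\sigma^2/q^2.\tag{A1}$$

*The integral used for eq. (7).* Let τ be the ratio of the smaller of $|q_1|,|q_2|$ to the larger. Then $\sqrt T=(1-\tau^2)/(2\tau)\ge1-\tau$. On the infinite lattice τ is uniform on [0,1], so the integral is at most $\pi/(2t)$.

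On the grid, the square ring $\max|q_i|=2\pi n/L$ contributes at most

$$\frac1N\Big[4+8\sum_{j\ge1}\frac1{1+t^2j^2/n^2}\Big]\le\frac1N\Big[4+\frac{4\pi n}t\Big],$$

and at most half of this if $n=L/2$. Summing over $n$ gives $\pi/(2t)+2/L$.

*Regularity.* The symbol $\hat K$ is homogeneous of degree zero and smooth away from the origin. Being even in each $q_i$, it is continuous across the zone boundary. Hence $|\hat K(q+k)-\hat K(q)|\le c|k|/|q|$ for $q\ne0$. On the grid, it follows that

$$\int_q|\hat K(q+k)-\hat K(q)|^2\le c|k|^2\ln L,\qquad\sum_r|r|^2(K^L_r)^2\le c\ln L.\tag{A2}$$

The second bound is Parseval's identity applied to the first, with $|k|=2\pi/L$. Convergence of Riemann sums gives $K_r^L\to K_r$ and $\sum_r(K^L_r)^2\to\sum_rK_r^2$, so the kernels converge in $\ell^2$.

*Bounds on $\ell^t$.* Let $1<t<\infty$. By the theorems of Mikhlin and M. Riesz [18], smooth homogeneous symbols of degree zero and indicators of squares are Fourier multipliers on $L^t(\mathbb R^2)$. The periodic extension of an $L^t$ multiplier supported in the Brillouin zone is a multiplier on $\ell^t(\mathbb Z^2)$ [19, Proposition 2.1]. So $K$ is bounded on $\ell^t$.

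Now let $f$ be $L$-periodic with zero mean, and let Ω be a growing box. Since $\hat K$ is continuous at the frequencies of $f$, the difference $K(1_\Omega f)-1_\Omega K^Lf$ has $\ell^2$ norm $o(|\Omega|^{1/2})$. Its $\ell^{4/3}(\Omega)$ norm is therefore $o(|\Omega|^{3/4})$, and the bound passes to the grid. As $K^L$ annihilates constants, there is a $B\ge1$ independent of $L$ such that

$$\|K^Lf\|_{4/3}\le B\|f\|_{4/3}\quad\text{for all }f.\tag{A3}$$

## Appendix B: Existence and stability of the nucleus

*Compactness for κ > 1.* We use the standard argument for lattice solitons [20]. Let $\mathcal E(\psi_n)=1$ and $\|\psi_n\|_p^2\to C$. Because $\|\psi_n\|_p^p\le\|\psi_n\|_\infty^{p-2}$, the maxima stay away from zero. Translate them to the origin and extract a weak limit $\psi\ne0$, of energy $y\in(0,1]$. Then $\mathcal E(\psi_n-\psi)\to1-y$.

For bounded, pointwise convergent sequences, the Brezis–Lieb lemma [21] states that $\|\psi_n\|_p^p=\|\psi\|_p^p+\|\psi_n-\psi\|_p^p+o(1)$. With eq. (11) this gives $1\le y^{p/2}+(1-y)^{p/2}$. Since $p>2$, we have $y=1$, and the convergence is strong. Nuclei therefore exist and form a compact set up to translations. In particular, their weights obey a common bound $w_r\le\bar w<1$.

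*Stability.* Let κ > 0, and suppose that

$$\limsup\sum_rV_{n,r}^\kappa\le1,\qquad\|u_n\|=1,\qquad\langle u_n,V_n^{1/2}KV_n^{1/2}u_n\rangle\to C.$$

Then, along a subsequence and up to translations, there is a nucleus ψ with weights $w$ for which $V_n\to V=w^{1/\kappa}$ uniformly and $u_n\to u$ in $\ell^2$. Here $u_r^2=w_r$ and $KV^{1/2}u\propto\psi$.

*Proof.* For κ ≤ 1, eq. (10) forces $V_n$ to converge in $\ell^1$ to the indicator of one site, and the rest follows. For κ > 1, put $\psi_n=KV_n^{1/2}u_n$. Then

$$\mathcal E(\psi_n)=\langle u_n,V_n^{1/2}\psi_n\rangle\le\|V_n^{1/2}\psi_n\|\le\|V_n\|_\kappa^{1/2}\|\psi_n\|_p\le\big[C\|V_n\|_\kappa\mathcal E(\psi_n)\big]^{1/2}.$$

Both ends tend to $C$, so all three inequalities are saturated in the limit. The third makes $\psi_n$ converge, by compactness. The second then makes $V_n$ converge, by uniform convexity of $\ell^\kappa$. The first does the same for $u_n$. ∎

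*The limit κ → 1⁺.* Normalise a maximiser by $\mathcal E(\psi)=1$, with $|\psi|$ largest at the origin. Then $K_0\le C\le|\psi_0|^{2-4/p}$, so

$$\mathcal E(\psi-\psi_0K/K_0)=1-\psi_0^2/K_0\to0.$$

Hence $\chi=\psi/\psi_0\to K/K_0$ in $\ell^2$, and $g=\max_{r\ne0}|\chi_r|\to\gamma$. For $t\ge2$,

$$g^t\le\sum_{r\ne0}|\chi_r|^t\le g^{t-2}\|\chi\|^2.$$

Taking $t=p$ gives eq. (13). Taking $t=p-1$ shows that the origin dominates the sum defining $Q$, so $Q\ne0$.

## Appendix C: Strings

In this Appendix the constants $c$ are universal.

*Proof of (i).* Put $x=\kappa\beta$. Equations (14) and (16) give $\sqrt x\,e^{-x/2}\ge1/(28\pi)$, whence $c\le x\le12$. Equation (16) then gives $1-\beta\ge c$, and eq. (15) gives $1\le M\le18$. Thus $\|\psi\|^2\asymp\xi$ and $\|e_3\|^2=xn_\star/\xi^2\asymp1/\xi$, which is eq. (17). For κ ≥ 2 we have $p\le4$, so $\max w_r=M^p/n_\star\asymp1/\xi$. ∎

*Proof of (ii).* We first discard the weakly strained sites. Since $\sum w_r|\psi_r|^{2-p}=1-\beta\le1$, Jensen's inequality gives $\sum w_r\ln(18/|\psi_r|)\le\ln18$. By Markov's inequality, the sites with $|\psi_r|<\epsilon$ have total weight at most $\ln18/\ln(18/\epsilon)$. Fix ε < 1 so that this is below η. It remains to cover the set $G=\{r:|\psi_r|\ge\epsilon\}$.

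Let $\bar\psi^\pm_r=m^{-1}\sum_{j=0}^{m-1}\psi_{r+j(1,\pm1)}$ be the averages along the two diagonals. We claim that

$$|\psi_r-\bar\psi_r^+-\bar\psi_r^-|^2\le c\left(\frac m\xi+\frac1m\right).\tag{C1}$$

Set $\Phi(s)=m^{-1}\sum_{j=0}^{m-1}e^{ijs}$. By (i), $\|\psi\|^2+\xi^2\|e_3\|^2\le c\xi$. The Cauchy–Schwarz inequality and eq. (A1) then bound the left-hand side by

$$c\,\xi\int_q\frac{|1-\Phi(s_+)-\Phi(s_-)|^2}{1+\xi^2\sigma^2}\le c\,\xi\int_q\frac{|1-\Phi(s_+)|^2+|\Phi(s_-)|^2}{1+\xi^2s_+^2},$$

where we used the symmetry $s_+\leftrightarrow s_-$. Since $|1-\Phi(s)|\le\min(2,m|s|)$ and $|\Phi|^2$ has mean $1/m$, the last integral is at most $c[m/\xi^2+1/(m\xi)]$. This proves eq. (C1).

Take $m=\lceil\theta\xi\rceil$. For θ small and $\xi\ge\xi_0$, both depending only on ε, the bound (C1) is below $\epsilon^2/4$ and $3m\le\xi$. Each site of $G$ is then the end of a diagonal segment of $m$ sites on which the mean of ψ has modulus at least ε/4. On that segment, $\sum\psi_r^2\ge m\epsilon^2/16$.

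For each direction, pick a maximal disjoint family of such segments. Since $\|\psi\|^2\le28\xi$, it has at most $448/(\theta\epsilon^2)$ members. Tripling their lengths covers all the other segments of that direction, so the two families cover $G$.

If $\xi<\xi_0$, then $G$ has at most $28\xi_0/\epsilon^2$ sites, which we cover one by one. ∎

## Appendix D: Clusters of soft sites

Set $h=(\ln N)^{1/\kappa}$, $U=D/h$, $H=U^{1/2}K^LU^{1/2}$ and $\lambda=\|H\|=\lambda_L/h$. From here on, statements about the sample hold with probability tending to one. In particular $U_{\max}\to1$, so $U_{\max}\le2$ and $\lambda\ge K_0^LU_{\max}\ge K_0/2$. The truncation of the disorder follows Refs. [11–13].

*Lower bound.* Choose a finitely supported $V$ with $\sum V_r^\kappa<1$ and $\Lambda(V)>C-\epsilon$. The sample contains $cN$ disjoint translates of its support. Each satisfies $U\ge V$ independently, with probability $N^{-\sum V_r^\kappa}$, so at least one does. Since $K^L\to K$, we obtain $\lambda>C-\epsilon$.

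*A finite-ranged majorant.* Fix $0<\epsilon<1$ and $m=\lceil\epsilon^{-\kappa}\rceil$. The symbol $\hat K$ is bounded and has only one point of discontinuity. There is therefore an even trigonometric polynomial $\hat P\ge\hat K$ with $\int_q(\hat P-\hat K)\le\epsilon/m$ on the infinite lattice. Its kernel has a finite range $R$ and satisfies $|P_r-K_r|\le\epsilon/m$. Moreover, $K^L\le P$ as operators on the grid.

Join two sites of $\{U>\epsilon\}$ when they are within a distance $R$, and call the connected components *clusters*. The *cost* of a cluster is the sum of $U_r^\kappa$ over its sites. For a small fixed η > 0, a cluster is *heavy* if its cost is at least 1 − η.

On a given finite set, $\sum D_r^\kappa$ has a Gamma distribution, so $\mathbb P(\text{cost}\ge x)=N^{-x+o(1)}$. There are $O(N)$ connected sets of each size. First-moment bounds now give:

- (a) Every cluster has at most $m$ sites, because $(m+1)\epsilon^\kappa>1$, and has cost at most 1 + ε.
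- (b) There are at most $L^{4\eta}$ heavy clusters.
- (c) Heavy clusters are more than $L^{1-3\eta}$ apart. Indeed, the expected number of closer pairs of size at most $m$ is at most $N\cdot N^{1-3\eta}\cdot N^{-2+2\eta+o(1)}\to0$.

*Upper bound.* Let $u$ be a unit vector, and let $u_{\mathcal C}$ be its restriction to a cluster $\mathcal C$. The part of $U^{1/2}u$ outside the clusters has norm at most $\sqrt\epsilon$. Dropping it changes $\langle u,Hu\rangle$ by at most $2\sqrt{2\epsilon}+\epsilon$. We next bound $K^L$ by $P$, which does not couple different clusters. Replacing $P$ by $K$ within each cluster costs at most 2ε in total. Hence

$$\langle u,Hu\rangle\le\sum_{\mathcal C}\langle u_{\mathcal C},U^{1/2}KU^{1/2}u_{\mathcal C}\rangle+6\sqrt\epsilon.\tag{D1}$$

By (a), this is at most $C(1+\epsilon)^{1/\kappa}+6\sqrt\epsilon$. Thus $\lambda\to C$, which is eq. (19). ∎

## Appendix E: Absence of resonances

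We first show that there is an $a>0$, depending only on κ and α, such that

$$w_r\ge L^{-a}\ \text{ and }\ w_{r'}\ge L^{-a}\quad\Longrightarrow\quad|r-r'|\le L^{1-a}.\tag{E1}$$

If the mode occupied two distant spots, twisting their relative phase would produce a second, nearly degenerate state on the same spots. Step 1 shows that such a state is improbable. It combines convexity with an integration by parts, as is common in spin-glass theory.

*Step 1: a susceptibility bound.* By eq. (5), $\lambda_L$ is a convex function of $D$, so it is almost surely differentiable. Every normalised top eigenvector then obeys $D_r\partial_r\lambda_L=\lambda_Lv_r^2$, where $\partial_r=\partial/\partial D_r$. The top eigenvalue is therefore simple: otherwise, for each $r$, some top eigenvector would vanish at $r$.

Let $(\lambda_j,v^j)_{j\ge2}$ be the other eigenpairs of $H$. Second-order perturbation theory applied to $(K^L)^{1/2}D(K^L)^{1/2}$, which is linear in $D$, gives

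$$\sum_rD_r^2\,\partial_r^2\lambda_L=2\lambda_LZ,\qquad Z=\sum_rw_r\sum_{j\ge2}\frac{\lambda_j\,(v_r^j)^2}{\lambda-\lambda_j}.$$

We integrate by parts against the Weibull density. The boundary terms vanish because $0\le\partial_r\lambda_L\le1$, and the singular part of the second derivative is non-negative by convexity. Hence

$$\mathbb E\big[D_r^2\partial_r^2\lambda_L\big]\le\mathbb E\big[(\kappa D_r^\kappa-\kappa-1)D_r\partial_r\lambda_L\big].$$

Summing over $r$ yields $2\mathbb E[\lambda_LZ]\le\kappa\,\mathbb E[D_{\max}^{1+\kappa}]\le ch\ln N$. Since $\lambda_L\ge hK_0/2$, Markov's inequality gives $Z\le\ln^2N$.

*Step 2: slow twists are cheap.* The field $f=U^{1/2}v$ satisfies $\lambda f=UK^Lf$. We use a perturbative argument in the manner of Meyers [22]. With $B$ from eq. (A3), set

$$\epsilon_0=\frac{K_0}{4B},\qquad a=\frac{\epsilon_0^\kappa}{10},\qquad S=\{U>\epsilon_0\}.$$

The mean size of $S$ is $N^{1-10a}$, so $|S|\le N^{1-5a}$. By eq. (A3), the part of $f$ outside $S$ has $\ell^{4/3}$ norm at most $\frac12\|f\|_{4/3}$. Therefore

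$$\|f\|_{4/3}^2\le4\|1_Sf\|_{4/3}^2\le4|S|^{1/2}\|f\|^2\le8L^{1-5a}.$$

For a grid wavevector $k$, put $\hat w(k)=\sum_rw_re^{ik\cdot r}$ and $\phi_r=(e^{ik\cdot r}-\hat w(k))v_r$, so that $\phi\perp v$. Multiplication by $e^{ik\cdot r}$ shifts $\hat f$ by $k$. The Cauchy–Schwarz and Hausdorff–Young inequalities and eq. (A2) thus give

$$\langle\phi,(\lambda-H)\phi\rangle=\int_q\big[\hat K(q)-\hat K(q-k)\big]|\hat f|^2\le c|k|\sqrt{\ln L}\,\|f\|_{4/3}^2.$$

*Step 3: comparison.* Expand φ in the $v^j$, and note that $\lambda/(\lambda-\lambda_j)=1+\lambda_j/(\lambda-\lambda_j)$. The Cauchy–Schwarz inequality gives

$$\sum_rw_r^2\,|e^{ik\cdot r}-\hat w(k)|^2=\sum_rw_r|\phi_r|^2\le\frac{1+Z}\lambda\langle\phi,(\lambda-H)\phi\rangle.$$

By Steps 1 and 2, this is at most $L^{-3a}$ for all $|k|\le2\pi L^{a-1}$. Two sites of weight at least $L^{-a}$ therefore satisfy $|e^{ik\cdot(r-r')}-1|\le2L^{-a/2}$ for all such $k$.

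Let $\theta L$, with $0\le\theta\le1/2$, be their separation along one axis. Each $j\theta$ with $1\le j\le L^a$ lies at a distance less than 1/4 from an integer. By induction on $j$, $j\theta<1/4$ for all these $j$. This proves eq. (E1). ∎

*Proof of eq. (20).* Take η = a/5 in Appendix D, and apply eq. (D1) to $u=v$. The Rayleigh quotient of each $v_{\mathcal C}$ is at most $C+O(\epsilon)$, while $\lambda\to C$. Call a cluster *good* if its quotient is at least $C-\epsilon^{1/4}$. Good clusters must then carry a weight $1-O(\epsilon^{1/4})$. For small ε they are heavy, by the definition of $C$.

By (c) and eq. (E1), at most one heavy cluster contains a site of weight at least $L^{-a}$. By (a) and (b), the other heavy clusters have total weight at most $mL^{-a/5}$. A single good cluster $\mathcal C_0$ therefore carries a weight $1-O(\epsilon^{1/4})$.

By the stability statement of Appendix B, the pair $(1_{\mathcal C_0}U,v)$ is close to the pair $(V,u)$ of a nucleus, with an error that vanishes with ε. In particular $r_0\in\mathcal C_0$. Finally, $\psi\propto K^LU^{1/2}v$, the kernels $K^L$ converge in $\ell^2$, and the centred nuclei form a compact set. Letting ε → 0 gives eq. (20), together with

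$$U_{r_0}^\kappa-w_{r_0}\to0.\tag{E2}$$

*Position for κ > 1.* On $\mathcal C_0$, the values $U^\kappa$ are bounded away from one, since $\bar w<1$. The softest site has $U\to1$, so it belongs to another heavy cluster. By (c), with η arbitrarily small, it lies at a distance $L^{1-o(1)}$ from $r_0$.

By Chebyshev's inequality and monotonicity in $x$, the number of sites with $U^\kappa>x$ is $N^{1-x+o(1)}$, uniformly on compact subsets of (0,1). With eq. (E2), this proves eq. (23) and the last line of eq. (21). ∎

## Appendix F: Position of the peak for κ ≤ 1

Here $w_{r_0}\to1$ and $U_{r_0}\to1$. Define

$$Y_r=\sum_{x\ne r}\big(K^L_{x-r}/K^L_0\big)^2D_x,$$

which is independent of $D_r$. We first prove that

$$\max_r(D_r+Y_r)\le\frac{\lambda_L}{K_0^L}\le D_{r_0}+Y_{r_0}+o(1+Y_{r_0}).\tag{F1}$$

The lower bound is the inequality $(H^2)_{rr}\le\lambda H_{rr}$. With eq. (19), it implies $Y_{r_0}=o(h)$.

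For the upper bound, let $b_r=H_{rr_0}$ and $\tilde v_r=v_r$ for $r\ne r_0$, with both set to zero at $r_0$. Let $\mathcal A=\{U^\kappa\ge1-\eta\}$, with η = a/5. By (a), the sites of $\mathcal A$ lie in distinct heavy clusters, so $\mathcal A\setminus\{r_0\}$ has weight at most $L^{-a/5}$. By eqs. (D1) and (10), the restriction of $H$ to the complement of $\mathcal A$ has norm at most $\lambda-c$. Projecting the eigenvalue equation onto this complement gives

$$\|\tilde v\|\le c\big(\|b\|+L^{-a/10}\big).$$

Row $r_0$ of the eigenvalue equation, and the remaining rows contracted with $b$, read

$$(\lambda-H_{r_0r_0})v_{r_0}=\langle b,\tilde v\rangle,\qquad\lambda\langle b,\tilde v\rangle=\|b\|^2v_{r_0}+\langle b,H\tilde v\rangle.$$

For any ε > 0, a union bound shows that no two sites within a distance $h\ln N$ have joint cost above 1 + ε. So $U=o(1)$ at the other sites within that distance of $r_0$. Farther sites contribute $o(1/h)$ to $\|b\|^2$, by eq. (A2). Hence $\|U^{1/2}b\|^2=o(\|b\|^2+1/h)$, and

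$$|\langle b,H\tilde v\rangle|\le\sqrt2\,\|U^{1/2}b\|\,\|\tilde v\|=o(\|b\|^2+1/h).$$

Since $\|b\|^2/\lambda\le\|b\|^2/H_{r_0r_0}=K_0^LY_{r_0}/h$, eq. (F1) follows.

*Case κ < 1.* Put $X_r=1+2Y_r$ and $\zeta_r=h^{\kappa-1}X_r$. Equation (F1) and concavity give $D_{\max}^\kappa-D_{r_0}^\kappa\le\zeta_{r_0}$. Outside an event whose probability vanishes as $t\to\infty$, the largest $D^\kappa$ exceeds $\ln N-t$ and leads the runner-up by at least $1/t$.

If $r_0$ is not the softest site, it must therefore satisfy

$$D_r^\kappa\ge\ln N-t-\zeta_r,\qquad\zeta_r\ge1/t,\qquad X_r\le\epsilon h.$$

The expected number of such sites is at most $e^t\,\mathbb E[e^\zeta;\ \zeta\ge1/t,\ X\le\epsilon h]$. On this event, $\zeta\le\epsilon^{1-\kappa}X^\kappa$. Minkowski's inequality gives $\mathbb EX^{\kappa j}\le c^jj!$ for integers $j\ge1/\kappa$, so $\mathbb E\exp(2\epsilon^{1-\kappa}X^\kappa)$ is bounded for small ε. Since $\zeta\to0$ in probability, the Cauchy–Schwarz inequality shows that the expected number tends to zero. This proves the first line of eq. (21).

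*Case κ = 1.* For $1<\theta<\gamma^{-2}$, the moment

$$\mathbb Ee^{\theta Y_r}=\prod_{x\ne0}\big[1-\theta(K_x^L/K_0^L)^2\big]^{-1}$$

stays bounded as $L\to\infty$. Fix $1<\theta'<\theta$. The expected number of sites with $D_r<\ln N-t'$ and $D_r+\theta'Y_r\ge\ln N-t$ is at most $e^t\,\mathbb E[e^{\theta'Y_r};\ \theta'Y_r\ge t'-t]$. This vanishes as $t'\to\infty$, uniformly in large $L$. By eq. (F1), we may thus look for $r_0$ among the sites with $D_r\ge\ln N-t'$.

On these sites, the values $z=D_r-\ln N$ converge to a Poisson process of intensity $e^{-z}dz$. Their mutual distances are of order $L$, so by eq. (A2) their contributions to each other's $Y_r$ vanish. Given these sites, the other $D_x$ are independent and conditioned only to lie below $\ln N-t'$. The marks $Y_r$ therefore converge to independent copies of $Y$. By eq. (F1), the peak is the point that maximises $z+Y$.

Now let $t'\to\infty$. A point $(z,Y)$ maximises both $z$ and $z+Y$ exactly when no other point $(z',Y')$ has $z'>z-\max(Y'-Y,0)$. This has probability $\exp(-We^{-z})$, with $W=\mathbb E_{Y'}e^{\max(Y'-Y,0)}$. Integrating against $e^{-z}dz$ gives $1/W$, and averaging over $Y$ gives eq. (22). Since $1<W<\infty$, we have $0<P_1<1$. ∎
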